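\documentclass[12pt]{amsproc}
\usepackage{amsthm,amssymb,amsmath,mathptmx}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\RRe}{\operatorname{Re}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\recc}{\operatorname{recc}}
\newcommand{\nor}{\operatorname{norm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}_\omega}
\newcommand{\cA}{\overline{\mathcal{A}}_\omega}

\begin{document}
\title[Ronkin functions of generalized amoebas]{An elementary approach to the Ronkin function and the order map of a generalized amoeba}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eliyashev constructed the Ronkin function of a generalized amoeba in any dimension and used it to describe the complement of the amoeba. We give a short self-contained proof of these results, based on Stokes' formula and two convexity inequalities. Unlike the original proof, it does not need the logarithmic map to be proper, a property which can fail.
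\end{abstract}
\maketitle

\section*{Introduction.}

Let $F$ be a Laurent polynomial in $m$ variables. Taking logarithms of the moduli of the coordinates sends the zero set of $F$ in $(\mathbb{C}^*)^m$ onto a subset of $\R^m$, which Gelfand, Kapranov and Zelevinsky \cite{GKZ} named the \emph{amoeba} of $F$. Averaging $\log|F|$ over the fibers of this map gives the \emph{Ronkin function}. It is convex, and it is locally affine exactly off the amoeba \cite{PR}. The components of the complement are convex and have distinct gradients, called their \emph{orders}. The recession cone of each component is the normal cone of the Newton polytope at its order \cite{FPT}.

Krichever \cite{Kr} replaced a plane curve by an abstract curve carrying two differentials with imaginary periods. Eliyashev \cite{El} passed to an $n$-dimensional compact manifold carrying $m$ logarithmic $1$-forms with imaginary periods. There is then no polynomial $F$, and the Ronkin function is defined by prescribing its Hessian. The main result of \cite{El} (Theorems 2.3 and 2.4, with Proposition 2.9) is that for $m=n+1$ this function exists and all the properties listed above persist. We reprove this result as Theorems \ref{th.ronkin} and \ref{th.order} below.

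In \cite{El} the Hessian is treated as a supercurrent. It is integrated by Lagerberg's tropical $\partial\overline\partial$-lemma \cite{Lag}, which is proved there from the Poincar\'e lemma for currents and a computation of the derivative of a regularization with respect to its parameter. The recession cones are then found from the asymptotic fan, two lemmas on directional derivatives, and a description of the image of the gradient map. We know of no other proof for $n\ge2$.

Our argument replaces each of these two stages by one inequality. First we integrate the smoothed Hessian by ordinary calculus and normalize the resulting functions $R_\varepsilon$ to vanish on a ball away from the amoeba. This normalization forces
$$0\le R_\varepsilon\le R_\delta*\rho_\varepsilon ,$$
where $\rho_\varepsilon$ is the mollifier, and it follows at once that $R_\varepsilon$ converges to a convex function $R$. Secondly, the amoeba lies in finitely many slabs, and this gives
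$$R(x+v)-R(x)\le\max_{1\le i\le q}\langle\nu_i,v\rangle ,$$
where $\nu_1,\dots,\nu_q$ are the orders of finitely many components. The recession cones are read off from this bound. It also shows that the Newton polytope has finitely many vertices. We use no supercurrents and no fan, and we do not appeal to the theorem that a distribution with nonnegative Hessian is a convex function \cite{Du}.

One point in the statement needs care. Proposition 1.1 of \cite{El} asserts that the logarithmic map is proper and that the amoeba is closed. Example \ref{ex} shows that both can fail, and that the statements on convexity and recession cones then fail for the complement of the amoeba itself. We therefore take the complement of its closure, as Favorov \cite{Fa} does for almost periodic functions. The theorem on the Ronkin function is unaffected, and for a closed amoeba all our statements reduce to those of \cite{El}. The only cost of dropping properness is Lemma \ref{lm.stokes}, which is trivial for a proper map.

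Several ingredients are borrowed. The formula for the Hessian, its verification in Lemma \ref{lm.mu}, and the local estimate behind Lemma \ref{lm.slab} come from \cite{El}. Smoothing before integrating is also the first step in \cite{Lag}, where the passage to the limit is left implicit. Commuting two mollifiers is a standard device for subharmonic distributions \cite[Section 4.1]{Ho}, and the cut-off in Lemma \ref{lm.stokes} is that of Gaffney \cite{Ga}. Deducing convexity of the components from convexity of the Ronkin function is classical \cite{PR,Mi}, as is the use of slopes at infinity \cite[Section 8]{Ro}.

The first section contains the definitions and two lemmas on the behavior of the logarithmic map near the divisor. The second contains the two theorems and the example.

\section{Generalized amoebas and their local structure.}

\subsection{Definitions}
Let $X$ be a connected compact complex manifold of dimension $n\ge1$, let $V\subset X$ be a simple normal crossing divisor, and put $Y=X\setminus V$. Throughout, $m=n+1$. Fix a vector $\omega=(\omega_1,\dots,\omega_m)$ of closed holomorphic $1$-forms on $Y$, with at most logarithmic poles along $V$ and with purely imaginary periods.

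\begin{definition}
The \emph{generalized amoeba} $\A$ is the image of the map
$$L=\Log_\omega:Y\to\R^m,\qquad L(p)=\RRe\int_{p_0}^p\omega ,$$
where $p_0\in Y$ is a base point. Let $\Omega_j$ be the wedge product of $\omega_1,\dots,\omega_m$ with $\omega_j$ omitted. The amoeba is \emph{nondegenerate} if some $\Omega_j$ is not identically zero.
\end{definition}

Cover $X$ by finitely many closed coordinate polydiscs $U=\{|z_k|\le1\}$ in which $V$ is a union of coordinate hyperplanes. A closed logarithmic form has constant residues, so on each $U$
\begin{equation}\label{eq.loc}
\omega=\sum_{k=1}^n r_k\frac{dz_k}{z_k}+dg,\qquad L=\sum_{k=1}^n r_k\log|z_k|+\RRe g .
\end{equation}
Here $g$ is a $\mathbb{C}^m$-valued function holomorphic near $U$, and the term with $r_k$ is absent ($r_k=0$) if $\{z_k=0\}\not\subset V$. The vectors $r_k$ lie in $\R^m$, because $2\pi i r_k$ is a period of $\omega$.

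\subsection{The amoeba at infinity}

\begin{lemma}\label{lm.slab}
There are unit vectors $u_1,\dots,u_s$ and a number $b$ such that $\cA$ lies in the union of the slabs $\{x\in\R^m:|\langle u_i,x\rangle|\le b\}$.
\end{lemma}
\begin{proof}
Since $n<m$, for each $U$ there is a unit vector $u$ orthogonal to $r_1,\dots,r_n$. By \eqref{eq.loc}, $\langle u,L\rangle=\langle u,\RRe g\rangle$ is bounded on $U\setminus V$.
\end{proof}

\subsection{Stokes' formula}
Call a continuous form on $Y$ \emph{admissible} if it vanishes outside $L^{-1}(K)$ for some compact $K\subset\R^m$, and on each $U$ it has bounded coefficients in the frame $dz_k/z_k$, $d\bar z_k/\bar z_k$. If $L$ is proper, admissible forms have compact support and the next lemma is obvious.

\begin{lemma}\label{lm.stokes}
\begin{enumerate}
\item If $\eta$ is an admissible $n$-form, then $\eta\wedge\overline\Omega_j$ is integrable on $Y$.
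\item If $\theta$ is a smooth $(n-1)$-form and both $\theta$ and $d\theta$ are admissible, then $\int_Y d\theta\wedge\overline\Omega_j=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On $U$ write $z_k=e^{-s_k+it_k}$, with $s_k\ge0$ and $0\le t_k<2\pi$. It suffices to show that the coefficient $f$ of $\Omega_j$ in the above frame is integrable over $U\cap L^{-1}(K)$ with respect to $ds\,dt$. By \eqref{eq.loc}, $f$ is a maximal minor of a matrix with columns $r_k+O(e^{-s_k})$. Expanding it multilinearly in the columns gives
$$|f|\le \mathrm{const}\cdot\sum_I\ \prod_{k\notin I}e^{-s_k},$$
where $I$ runs over the subsets of $\{1,\dots,n\}$ for which $(r_k)_{k\in I}$ is linearly independent. On $L^{-1}(K)$ the sum $\sum s_kr_k$ is bounded. So once $(s_k)_{k\notin I}$ is fixed, $(s_k)_{k\in I}$ is confined to a set of uniformly bounded diameter. By Fubini's theorem each term is integrable.

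(2) Let $\psi=\log\|\sigma\|$, where $\sigma$ is a section of $\mathcal{O}(V)$ defining $V$ and the norm is a smooth Hermitian metric. Then $\psi\to-\infty$ at $V$. On $U$ the function $\psi$ is a sum of some $\log|z_k|$ and a smooth function, so $d\psi\wedge\theta$ is admissible. Take $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$. For $\tau>0$ the form $\chi(\tau\psi)\,\theta\wedge\overline\Omega_j$ has compact support in $Y$, whence
$$\int_Y\chi(\tau\psi)\,d\theta\wedge\overline\Omega_j=-\tau\int_Y\chi'(\tau\psi)\,d\psi\wedge\theta\wedge\overline\Omega_j .$$
Let $\tau\to0$ and use (1) on both sides.
\end{proof}

\section{The Ronkin function, the order map and the Newton polytope.}

\subsection{The Ronkin function}
Write $\partial_j=\partial/\partial x_j$, and put
$$\alpha_j=(-1)^j\Omega_j,\qquad c_n=\frac{(-1)^{m(m-1)/2}}{2^n(2\pi i)^n}=\frac{i^{n^2}}{(4\pi)^n}.$$
By Lemma \ref{lm.stokes}(1), the formula
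$$\mu_{jk}[\phi]=\RRe\int_Y c_n\,(\phi\circ L)\,\alpha_j\wedge\overline\alpha_k,\qquad \phi\in C_c(\R^m,\R),$$
defines a matrix $\mu=(\mu_{jk})$ of locally finite real measures on $\R^m$.

\begin{definition}[\cite{El}]
A \emph{Ronkin function} of $\A$ is a function $R$ on $\R^m$ such that $\partial_j\partial_kR=\mu_{jk}$ for all $j,k$ in the sense of distributions.
\end{definition}

\begin{lemma}\label{lm.mu}
\begin{enumerate}
\item For $\phi\ge0$ the matrix $\mu[\phi]$ is symmetric and positive semidefinite.
\item $\partial_l\mu_{jk}=\partial_j\mu_{lk}$ for all $j,k,l$.
\item $\supp\mu\subset\cA$, with equality if $\A$ is nondegenerate.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Locally $\alpha_j=f_j\,dz_1\wedge\dots\wedge dz_n$, and $c_n\alpha_j\wedge\overline\alpha_k$ is $f_j\bar f_k$ times a positive volume form. The matrix $(\RRe f_j\bar f_k)$ is symmetric and positive semidefinite.

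(2) Let $j<l$, let $\beta$ be the product of $\omega_1,\dots,\omega_m$ with $\omega_j$ and $\omega_l$ omitted, and let $\theta=(\phi\circ L)\beta$ with $\phi\in C_c^\infty(\R^m)$. We have
$$dL=\tfrac12(\omega+\overline\omega),\qquad \omega_l\wedge\beta=(-1)^{j+l}\alpha_j,\qquad \omega_j\wedge\beta=-(-1)^{j+l}\alpha_l .$$
Thus $\theta$ and $d\theta$ are admissible. The terms of $d\theta$ containing $\overline\omega$ vanish when multiplied by the $(0,n)$-form $\overline\alpha_k$, so
$$2(-1)^{j+l}\,d\theta\wedge\overline\alpha_k=\big((\partial_l\phi\circ L)\,\alpha_j-(\partial_j\phi\circ L)\,\alpha_l\big)\wedge\overline\alpha_k .$$
Lemma \ref{lm.stokes}(2) gives $\mu_{jk}[\partial_l\phi]=\mu_{lk}[\partial_j\phi]$.

(3) The inclusion is clear. Suppose that $\Omega_j\not\equiv0$ and that an open set $W$ meets $\A$. Since $Y$ is connected, the holomorphic form $\Omega_j$ does not vanish identically on the nonempty open set $L^{-1}(W)$. Hence $\mu_{jj}(W)>0$.
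\end{proof}

\begin{theorem}\label{th.ronkin}
\begin{enumerate}
\item There is a convex, hence continuous, Ronkin function $R:\R^m\to\R$. It is unique up to an affine summand.
\item If $\A$ is nondegenerate, then $R$ is affine on a connected open set $W$ if and only if $W\cap\A=\emptyset$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lm.slab} some ball $B(a,3)$ misses $\cA$. Fix an even smooth function $\rho\ge0$ with support in the unit ball and integral $1$, and put $\rho_\varepsilon(x)=\varepsilon^{-m}\rho(x/\varepsilon)$ for $0<\varepsilon\le1$.

The matrix $H=\mu*\rho_\varepsilon$ is smooth and vanishes on $B(a,2)$. By Lemma \ref{lm.mu}(2) the form $\sum_jH_{jk}\,dx_j$ is closed, so it equals $dG_k$ for a smooth function $G_k$. Since $H$ is symmetric, $\sum_kG_k\,dx_k$ is closed too. Thus $H$ is the Hessian of a smooth function $R_\varepsilon$, which is convex by Lemma \ref{lm.mu}(1). Subtracting an affine function, we make $R_\varepsilon=0$ on $B(a,2)$. Then $R_\varepsilon\ge0$ everywhere, by convexity.

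The functions $R_\varepsilon*\rho_\delta$ and $R_\delta*\rho_\varepsilon$ have the same Hessian $\mu*\rho_\varepsilon*\rho_\delta$ and both vanish on $B(a,1)$, so they are equal. Jensen's inequality now gives
\begin{equation}\label{eq.key1}
0\le R_\varepsilon\le R_\varepsilon*\rho_\delta=R_\delta*\rho_\varepsilon .
\end{equation}
Letting $\varepsilon\to0$, we get $\limsup_{\varepsilon\to0}R_\varepsilon\le R_\delta$ for every $\delta$. Therefore $R_\varepsilon$ converges pointwise to the finite function $R=\inf_\delta R_\delta$, which is convex as a limit of convex functions. By \eqref{eq.key1} with $\delta=1$, the $R_\varepsilon$ are locally uniformly bounded, so they also converge as distributions. Hence the Hessian of $R$ is $\lim\mu*\rho_\varepsilon=\mu$.

A distribution on a connected open set is affine if and only if its Hessian vanishes. This gives uniqueness and, by Lemma \ref{lm.mu}(3), part (2).
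\end{proof}

\subsection{The order map and recession cones}
In this subsection $\A$ is nondegenerate. Let $\Upsilon$ be the set of connected components of $\R^m\setminus\cA$. On each $C\in\Upsilon$ the function $R$ agrees with an affine function $\ell_C$. Since $R$ is convex, $\ell_C\le R$ on all of $\R^m$.

\begin{definition}
The \emph{order map} $\nu:\Upsilon\to\R^m$ is $\nu(C)=\nabla\ell_C$. The \emph{Newton polytope} $N_\omega$ is the convex hull of $\nu(\Upsilon)$. The \emph{recession cone} of $C$ and the \emph{normal cone} of $N_\omega$ at $\xi$ are
\begin{align*}
\recc(C)&=\{v: C+v\subset C\},\\
\nor_{N_\omega}(\xi)&=\{v:\langle\xi'-\xi,v\rangle\le0\ \text{ for all }\xi'\in N_\omega\}.
\end{align*}
\end{definition}

\begin{theorem}\label{th.order}
Every $C\in\Upsilon$ is open and convex, the order map is injective, $N_\omega$ is the convex hull of finitely many orders, and
$$\recc(C)=\nor_{N_\omega}(\nu(C)).$$
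\end{theorem}
\begin{proof}
The interior of $\{R\le\ell_C\}$ is an open convex set containing $C$ on which $R=\ell_C$. By Theorem \ref{th.ronkin}(2) it misses $\A$, hence also $\cA$. Therefore
\begin{equation}\label{eq.C}
C=\operatorname{int}\{R=\ell_C\},
\end{equation}
and $C$ is open and convex. If $\nu(C)=\nu(C')$, then $\ell_C-\ell_{C'}$ is a constant, which is $\ge0$ on $C$ and $\le0$ on $C'$. So it is zero, and $C=C'$ by \eqref{eq.C}.

The signs of the $\langle u_i,x\rangle$ divide the complement of the slabs of Lemma \ref{lm.slab} into finitely many convex cells. Let $C_1,\dots,C_q\in\Upsilon$ be the components containing these cells, and put $h(v)=\max_i\langle\nu(C_i),v\rangle$. We claim that
\begin{equation}\label{eq.key2}
R(x+v)-R(x)\le h(v)\qquad\text{for all }x,v\in\R^m .
\end{equation}
By continuity we may assume that $v$ is orthogonal to no $u_i$. Then $x+tv$ stays in one cell for large $t$, so the convex function $t\mapsto R(x+tv)$ eventually has constant slope $\langle\nu(C_i),v\rangle$ for some $i$. Its increment over $[0,1]$ is at most this slope, which proves \eqref{eq.key2}.

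For $x\in C$ we have $R(x)=\ell_C(x)$, so
\begin{equation}\label{eq.sandwich}
\langle\nu(C),v\rangle\le R(x+v)-\ell_C(x)\le h(v)\qquad\text{for all }v .
\end{equation}
Thus no hyperplane strictly separates $\nu(C)$ from $\{\nu(C_1),\dots,\nu(C_q)\}$, and $N_\omega$ is the convex hull of these $q$ points.

If $v\in\nor_{N_\omega}(\nu(C))$, the two ends of \eqref{eq.sandwich} are equal. Then $R=\ell_C$ on the open set $C+v$, and $C+v\subset C$ by \eqref{eq.C}.

Conversely, suppose that $C+v\subset C$, and take $x\in C$ and $C'\in\Upsilon$. For all integers $t\ge0$ we have $\ell_{C'}(x+tv)\le R(x+tv)=\ell_C(x+tv)$. Dividing by $t\to\infty$ gives $\langle\nu(C')-\nu(C),v\rangle\le0$. Hence $v\in\nor_{N_\omega}(\nu(C))$.
\end{proof}

The same inequality also yields Propositions 2.11 and 2.13 of \cite{El}, which extend results of \cite{PR}. Let $\nabla R(x)$ denote the subdifferential of $R$ at $x$. The Monge--Amp\`ere measure of $R$ assigns to a Borel set the Lebesgue measure of its image under $\nabla R$.

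\begin{cor}
The set $\nabla R(\R^m)$ lies in $N_\omega$ and contains its relative interior. In particular, the Monge--Amp\`ere measure of $R$ has total mass $\operatorname{Vol}(N_\omega)$.
\end{cor}
\begin{proof}
If $\xi\in\nabla R(x)$, then $\langle\xi,v\rangle\le h(v)$ for all $v$ by \eqref{eq.key2}, so $\xi\in N_\omega$. Now let $\xi$ lie in the relative interior of $N_\omega$, and let $E$ be the linear span of $N_\omega-\xi$. By \eqref{eq.key2}, applied to $\pm v\in E^\perp$, the function $R-\langle\xi,\cdot\rangle$ is invariant under translations by $E^\perp$. It tends to $+\infty$ at infinity in $E$, because $R\ge\max_i\ell_{C_i}\ge h-\mathrm{const}$. So it attains its minimum at some point $x$, and $\xi\in\nabla R(x)$.
\end{proof}

\subsection{An amoeba which is not closed}
Finally we show that the closure cannot be omitted from the definition of $\Upsilon$.

\begin{ex}\label{ex}
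On $X=\mathbb{P}^1\times\mathbb{P}^1$, with coordinates $(z,w)$, take
$$\omega=\big(d\log(z+1),\ d\log(z+2),\ d\log(1+zw)\big).$$
Let $V$ be the polar divisor. It consists of the lines $z=-1$, $z=-2$, $z=\infty$, $w=\infty$ and the graph of $w=-1/z$, and it has simple normal crossings. Also $\omega_2\wedge\omega_3\not\equiv0$. So all the hypotheses of \cite{El} hold. Up to a translation,
$$L=(\log|z+1|,\ \log|z+2|,\ \log|1+zw|).$$

Put $P_t=(0,\log2,t)$. The equations $|z+1|=1$ and $|z+2|=2$ force $z=0$, so $P_t\in\A$ only for $t=0$. The fiber $L^{-1}(P_0)=\{0\}\times\mathbb{C}$ is not compact. Every $P_t$ lies in $\cA$, since $1+zw$ takes all values when $z\ne0$. Thus $L$ is not proper and $\A$ is not closed.

The convex set $\{e^{x_2}>1+e^{x_1}\}$ misses $\A$ by the triangle inequality, and every $P_t$ is on its boundary. The component of $\R^3\setminus\A$ containing this set therefore contains $P_{\pm1}$ but not $P_0$. It is not convex, and $(0,0,1)$ is not in its recession cone. On the other hand, $\Omega_3=\omega_1\wedge\omega_2=0$, so $\partial_3R$ is constant and $(0,0,1)$ lies in every normal cone of the Newton polytope.
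\end{ex}

\end{document}
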